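\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lb}{\mathcal{L}_{\mathrm{b}}}
\newcommand{\Lp}[1]{\mathrm{L}_{#1}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\He}{He}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{principle}{Commutation Principle}

\begin{document}

\title{The Free Lunch Theorem via Compact Commutators}
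\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchinger, Porfido and Waurick proved that, for multiplication operators, H-convergence is the same as convergence in the Schur topology. We give a short proof of their theorem in its full generality. Multiplication operators are characterised by commuting with test functions, and this property passes to Schur limits because the underlying projection commutes with test functions up to a compact operator. The proof uses no div-curl lemma, no adjoint problem and no compactness theorem for H-convergence. The compactness theorem of Murat and Tartar is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

A guest who has been promised a free lunch may still ask to see the bill. The Free Lunch Theorem of Buchinger, Porfido and Waurick \cite{BPW26} says that homogenising one variational problem with local coefficients also homogenises a complementary one. Its proof is paid for with a good part of the classical theory of $\rH$-convergence. We show that the following observation, stated loosely for now, can take the place of that theory.

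\begin{principle}
Suppose an operator commutes, up to a compact error, with the projection onto the space of gradients. If it commutes with each member of a sequence of coefficients, then it commutes with their homogenised limit.
\end{principle}

We first fix the notions involved. Inner products are linear in the second argument, $\wto$ denotes weak convergence, $\Omega\subseteq\R^d$ is open and bounded, and $0<\alpha\leq\beta$. Let $M(\alpha,\beta;\Omega)$ consist of all $a\in\Lp{\infty}(\Omega)^{d\times d}$ with $\Re a\geq\alpha$ and $\Re a^{-1}\geq1/\beta$ almost everywhere, viewed as operators on $\Lp{2}(\Omega)^d$. For such an $a$ and $f\in\rH^{-1}(\Omega)$, let $u\in\rH_0^1(\Omega)$ solve
\[
 \forall v\in\rH_0^1(\Omega):\ \langle a\grad u,\grad v\rangle=f(v).
\]
The topology $\tau_{\rH}$ of \emph{$\rH$-convergence}, due to Murat and Tartar \cite{MuTa97,Ta09}, is the coarsest one in which, for every $f$, the solution $u$ and the flux $a\grad u$ depend weakly continuously on $a$.

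Its counterpart for nonlocal coefficients is due to Waurick \cite{Wa18,Wa25}. Given an orthogonal decomposition $\Hs=\Hs_0\oplus\Hs_1$ of a Hilbert space, write bounded operators $a\in\Lb(\Hs)$ as block matrices $(a_{ij})_{i,j\in\{0,1\}}$. Let $\cM(\Hs_0,\Hs_1)$ be the set of those $a$ for which $a$ and $a_{00}$ are boundedly invertible. The \textbf{Schur topology} $\tau(\Hs_0,\Hs_1)$ is the coarsest topology on this set for which
\[
 a_{00}^{-1},\qquad a_{00}^{-1}a_{01},\qquad a_{10}a_{00}^{-1},\qquad a_{11}-a_{10}a_{00}^{-1}a_{01}
\]
depend continuously on $a$ in the weak operator topology. With $g_0(\Omega)\coloneqq\grad[\rH_0^1(\Omega)]$, the model case of the result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BPW26}}]\label{thm:proto}
The set $M(\alpha,\beta;\Omega)$ is closed in $\cM(g_0(\Omega),g_0(\Omega)^\perp)$ with respect to $\tau(g_0(\Omega),g_0(\Omega)^\perp)$, and the topology it inherits is $\tau_{\rH}$.
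\end{theorem}

We prove the general version \cite[Theorem 4.3]{BPW26}, which admits first-order systems and other boundary conditions, as Theorem~\ref{thm:main}. The name of the result comes from consequences such as the next one. Here, $\rH$-convergence for $\curl$ means weak convergence of solutions and fluxes for the problem with $\curl$ in place of $\grad$; see Section~\ref{sec:C}.

\begin{corollary}[{\cite[Corollary 1.3]{BPW26}}]\label{cor:curl}
On a bounded weak Lipschitz domain $\Omega\subseteq\R^3$, a sequence $(a_n)_{n\in\N}$ in $M(\alpha,\beta;\Omega)$ $\rH$-converges to $a\in M(\alpha,\beta;\Omega)$ if and only if $(a_n^{-1})_{n\in\N}$ $\rH$-converges to $a^{-1}$ for $\curl$.
\end{corollary}

A three-dimensional version of Theorem~\ref{thm:proto} was stated in \cite[Theorem 5.11]{Wa18}. We refer to \cite[Section 1]{BPW26} for the gap in that proof, for its first repair by Buchinger, and for the roots of the method in the self-adjoint theory of \cite[Chapter 5]{ZKO94}. Special cases are treated by related methods in \cite[Section 2.4]{BW26} and \cite{BBCEJW26}.

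The general proof in \cite{BPW26} establishes a div-curl lemma and then the compactness of $\tau_{\rH}$, constructing the limit matrix point by point from localised energy estimates. Oscillating test functions for the adjoint coefficients give convergence for an affine problem, and a duality argument turns this into Schur convergence. Together with a quoted compactness theorem for the Schur topology, this yields the result.

From \cite{BPW26} we keep the observation that everything hinges on the Schur closedness of the set of multiplication operators. Our contribution is to prove closedness directly, by the Commutation Principle. No $\rH$-limit has to be constructed and then compared with the Schur limit, so the steps that serve this purpose disappear. Schur compactness is proved here in a few lines. Only textbook functional analysis is quoted in the proof of the main theorem, and the origins of the individual ingredients are indicated where they occur.

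Section~\ref{sec:schur} contains two Hilbert space lemmas, the second being the Commutation Principle. Section~\ref{sec:C} introduces the differential operators, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:cons} collects consequences, among them Corollary~\ref{cor:curl} and a fourth-order variant. A short conclusion follows.

\section{The Schur Topology and Compact Commutators}\label{sec:schur}

In this section $\Hs=\Hs_0\oplus\Hs_1$ is separable, $P$ is the orthogonal projection onto $\Hs_0$, and $Q\coloneqq1-P$. For $a\in\Lb(\Hs)$ with $a_{00}$ invertible, put
\[
 \widehat a\coloneqq\begin{pmatrix}a_{00}^{-1}&-a_{00}^{-1}a_{01}\\ a_{10}a_{00}^{-1}&a_{11}-a_{10}a_{00}^{-1}a_{01}\end{pmatrix}\in\Lb(\Hs).
\]
This is Tucker's principal pivot transform (see \cite{Ts00}), known for monotone operators as Spingarn's partial inverse \cite{Sp83}. Solving the first row of $ap=q$ for $Pp$ and inserting the result into the second row gives its well-known exchange property: for $p,q\in\Hs$,
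\begin{equation}\label{eq:swap}
 ap=q\iff\widehat a\,(Pq+Qp)=Pp+Qq.
\end{equation}
So the graph of $\widehat a$ arises from that of $a$ by exchanging the $\Hs_0$-components of argument and value. In particular, transforming twice returns $a$. Thus $a\mapsto\widehat a$ is injective, and by definition it is a homeomorphism from $\cM(\Hs_0,\Hs_1)$ with the Schur topology onto its image with the weak operator topology. It follows that the Schur topology is Hausdorff.

Let $\cM(\alpha,\beta;\Hs)$ be the set of all $a\in\Lb(\Hs)$ with $\Re a\geq\alpha$ and $\Re a^{-1}\geq1/\beta$, that is, with
\begin{equation}\label{eq:bounds}
 \Re\langle p,q\rangle\geq\max\bigl\{\alpha\|p\|^2,\ \beta^{-1}\|q\|^2\bigr\}\quad\text{whenever }q=ap.
\end{equation}
By the Lax--Milgram lemma, it is a subset of $\cM(\Hs_0,\Hs_1)$. For earlier forms of the next lemma, see \cite[Section 5]{Wa18}, \cite[Lemma 4.2]{BPW26} and \cite[Theorem 3.1]{BSW26}.

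\begin{lemma}\label{lem:compact}
The set $\cM(\alpha,\beta;\Hs)$ is compact and metrisable in the Schur topology, and its elements satisfy $\|\widehat a\|\leq\alpha^{-1}+\beta$.
\end{lemma}

\begin{proof}
Exchanging $Pp$ and $Pq$ does not change $\Re\langle p,q\rangle$. Hence, by \eqref{eq:swap}, an operator $a$ with $a_{00}$ invertible satisfies \eqref{eq:bounds} if and only if $\widehat a$ lies in the set $\mathcal K$ of all $T\in\Lb(\Hs)$ with
\[
 \forall z\in\Hs:\ \Re\langle z,Tz\rangle\geq\max\bigl\{\alpha\|PTz+Qz\|^2,\ \beta^{-1}\|Pz+QTz\|^2\bigr\}.
\]
Let $T\in\mathcal K$. Taking $z\in\Hs_0$ gives $\Re T_{00}\geq1/\beta$, so $T_{00}$ is invertible and $T=\widehat a$ for $a\coloneqq\widehat T$. Therefore $\cM(\alpha,\beta;\Hs)$ is homeomorphic to $\mathcal K$ with the weak operator topology. Moreover,
\[
 \|Tz\|^2=\|PTz\|^2+\|QTz\|^2\leq(\alpha^{-1}+\beta)\Re\langle z,Tz\rangle,
\]
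so $\|T\|\leq\alpha^{-1}+\beta$. Since the norm of $\Hs$ is weakly lower semicontinuous, $\mathcal K$ is closed in the weak operator topology. Closed balls of $\Lb(\Hs)$ are compact and metrisable in that topology, and hence so is $\mathcal K$.
\end{proof}

We come to the precise form of the Commutation Principle.

\begin{lemma}\label{lem:commute}
Let $S\in\Lb(\Hs)$ be such that $PSQ$ and $QSP$ are compact. Let $a_n\to a$ in $\cM(\alpha,\beta;\Hs)$ with respect to the Schur topology. If $a_nS=Sa_n$ for all $n\in\N$, then $aS=Sa$.
\end{lemma}

\begin{proof}
Let $p\in\Hs$, $q\coloneqq ap$ and $r_n\coloneqq(\widehat a_n-\widehat a)(Pq+Qp)$. Then $r_n\wto0$ and $\widehat a_n(Pq+Qp)=Pp+Qq+r_n$. By \eqref{eq:swap}, the latter means
\begin{equation}\label{eq:corrector}
 a_n(p+Pr_n)=q+Qr_n.
\end{equation}
Applying $S$ gives $a_n(Sp+SPr_n)=Sq+SQr_n$, which by \eqref{eq:swap} means
\[
 \widehat a_n\bigl(PSq+QSp+(PSQ+QSP)r_n\bigr)=PSp+QSq+(PSP+QSQ)r_n.
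\]
By compactness, $(PSQ+QSP)r_n\to0$ in norm, and the $\widehat a_n$ are uniformly bounded. Taking weak limits, we get $\widehat a(PSq+QSp)=PSp+QSq$. By \eqref{eq:swap} once more, $aSp=Sq=Sap$.
\end{proof}

The passage to the limit just made is an abstract form of the convergence of arbitrary solutions in homogenisation; compare \cite[Chapter 5]{ZKO94} and \cite[Theorem 6.5]{Wa18}.

\section{First-Order Operators and Their $\rH$-Convergence}\label{sec:C}

We adopt the setting of \cite{BPW26}. Let $A_1,\dots,A_d\in\CC^{k\times\ell}$ and $\mathcal D\coloneqq\sum_{j=1}^d\partial_jA_j$. Let $D$ be the operator from $\Lp{2}(\Omega)^\ell$ to $\Lp{2}(\Omega)^k$ that acts as $\mathcal D$, in the sense of distributions, on its maximal domain. Let $D_0$ be the closure of its restriction to $\Cc(\Omega)^\ell$. Fix a closed operator $C$ with $D_0\subseteq C\subseteq D$, and equip $V\coloneqq\dom(C)\cap\ker(C)^\perp$ with the graph norm. Throughout this section we assume:
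\begin{itemize}
 \item[\textbf{(com)}] the embedding $V\hookrightarrow\Lp{2}(\Omega)^\ell$ is compact;
 \item[\textbf{(nd)}] the ranges of $A_1,\dots,A_d$ together span $\CC^k$.\footnote{In \cite{BPW26} the condition is written with $\R^k$. Passing to the complex span gives the present form.}
\end{itemize}

As usual, (com) implies $\|v\|\leq c\|Cv\|$ on $V$ for some $c>0$. Otherwise there would be $v_n\in V$ with $\|v_n\|=1$ and $Cv_n\to0$, and a subsequence would converge to a unit vector in $\ker(C)\cap\ker(C)^\perp$. So $\ran(C)$ is closed, and $C\colon V\to\ran(C)$ has a bounded inverse $G$. We use the notation of Section~\ref{sec:schur} with
\[
 \Hs\coloneqq\Lp{2}(\Omega)^k,\qquad\Hs_0\coloneqq\ran(C),\qquad\Hs_1\coloneqq\ran(C)^\perp.
\]

The next lemma is an elementary relative of Tartar's first commutation lemma \cite[Lemma 1.7]{Ta90}. The same use of the product rule underlies the div-curl lemma in \cite[Theorem 2.5]{BPW26}.

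\begin{lemma}\label{lem:cutoff}
For $\phi\in\Cc(\Omega)$, acting by multiplication, $Q\phi P$ and $P\phi Q$ are compact.
\end{lemma}

\begin{proof}
Put $B\coloneqq\sum_{j=1}^d(\partial_j\phi)A_j$. For $v\in V$ we have $\mathcal D(\phi v)=\phi Cv+Bv$. As $\phi v$ has compact support in $\Omega$, mollification shows $\phi v\in\dom(D_0)\subseteq\dom(C)$. Hence $Q(\phi Cv+Bv)=0$, that is, $Q\phi P=-QBGP$. This is compact by (com), and so is $P\phi Q=(Q\overline\phi P)^*$.
\end{proof}

Next, define
\[
 M(\alpha,\beta;C)\coloneqq\{a\in\Lp{\infty}(\Omega)^{k\times k}:\Re a\geq\alpha,\ \Re a^{-1}\geq1/\beta\}\subseteq\cM(\alpha,\beta;\Hs).
\]
For $a$ in this set and $f\in V'$, consider the problem of finding $u\in V$ with
\[
 \forall v\in V:\ \langle aCu,Cv\rangle=f(v).
\]
By the Riesz representation theorem, $f=\langle z,C\,\cdot\,\rangle$ for a unique $z\in\Hs_0$, and the problem reads $a_{00}Cu=z$. Its unique solution $u_{a,f}$ and the corresponding flux are thus
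\begin{equation}\label{eq:solution}
 u_{a,f}=Ga_{00}^{-1}z,\qquad aCu_{a,f}=z+a_{10}a_{00}^{-1}z;
\end{equation}
compare \cite[Theorem 3.1 and the proof of Theorem 4.3]{BPW26}. The topology $\tau_{\rH}$ of \textbf{$\rH$-convergence for $C$} is the initial topology on $M(\alpha,\beta;C)$ of the maps $a\mapsto u_{a,f}\in V$ and $a\mapsto aCu_{a,f}\in\Hs$, where $f\in V'$ and both targets carry their weak topologies.

\begin{lemma}\label{lem:hausdorff}
On $M(\alpha,\beta;C)$, the topology $\tau_{\rH}$ is coarser than the Schur topology, and it is Hausdorff.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:solution}. For the second, we show that the maps defining $\tau_{\rH}$ separate points. Suppose $a$ and $b$ have the same solutions and fluxes. Every element of $V$ is of the form $u_{a,f}$, so $a-b$ vanishes on $\ran(C)$. For $v\in\Cc(\Omega)^\ell$ and each coordinate function $x_j$, this gives
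\[
 (a-b)A_jv=(a-b)C(x_jv)-x_j(a-b)Cv=0.
\]
Hence $(a-b)A_j=0$ almost everywhere for each $j$, and (nd) yields $a=b$.
\end{proof}

\section{Multiplication Operators in the Schur Topology}\label{sec:main}

The last ingredient is the classical description of multiplication operators as a commutant. We include its proof.

\begin{lemma}\label{lem:local}
If $a\in\cM(\alpha,\beta;\Lp{2}(\Omega)^k)$ commutes with every $\phi\in\Cc(\Omega)$, then $a\in M(\alpha,\beta;C)$.
\end{lemma}

\begin{proof}
As $\Omega$ is bounded, the standard basis vectors $e_1,\dots,e_k$, viewed as constant functions, lie in $\Lp{2}(\Omega)^k$. Let $m\in\Lp{2}(\Omega)^{k\times k}$ have the columns $ae_1,\dots,ae_k$. From $a(\phi e_i)=\phi\,ae_i$ we get $ap=mp$ for $p\in\Cc(\Omega)^k$. This extends to all $p\in\Lp{2}(\Omega)^k$ by density, passing to almost everywhere convergent subsequences. Now \eqref{eq:bounds} with $p=\mathbf 1_E\xi$, for all measurable $E\subseteq\Omega$, gives
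\[
 \Re\langle\xi,m(x)\xi\rangle\geq\max\bigl\{\alpha|\xi|^2,\ \beta^{-1}|m(x)\xi|^2\bigr\}
\]
outside a null set, first for $\xi$ in a countable dense subset of $\CC^k$ and then, by continuity, for all $\xi$. In particular $|m(x)\xi|\leq\beta|\xi|$, and $m\in M(\alpha,\beta;C)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 4.3]{BPW26}}]\label{thm:main}
Let $\Omega\subseteq\R^d$ be open and bounded, let $0<\alpha\leq\beta$, and let $C$ be closed with $D_0\subseteq C\subseteq D$. Under (com) and (nd), the topologies $\tau_{\rH}$ and $\tau\coloneqq\tau(\ran(C),\ran(C)^\perp)$ agree on $M(\alpha,\beta;C)$ and make it a compact metrisable space. Moreover, for a sequence $(a_n)_{n\in\N}$ in $M(\alpha,\beta;C)$ and any $a\in\Lb(\Lp{2}(\Omega)^k)$, the following are equivalent:
\begin{enumerate}
 \item[(i)] $a\in M(\alpha,\beta;C)$ and $a_n\to a$ in $\tau_{\rH}$;
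 \item[(ii)] $a\in\cM(\ran(C),\ran(C)^\perp)$ and $a_n\to a$ in $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $M\coloneqq M(\alpha,\beta;C)$. By Lemma~\ref{lem:compact}, the space $(\cM(\alpha,\beta;\Hs),\tau)$ is compact and metrisable. Suppose a sequence in $M$ converges in this space. Its members commute with every $\phi\in\Cc(\Omega)$. By Lemmas~\ref{lem:cutoff} and~\ref{lem:commute} so does its limit, which therefore lies in $M$ by Lemma~\ref{lem:local}. Thus $M$ is a closed subset, and $(M,\tau)$ is compact and metrisable.

By Lemma~\ref{lem:hausdorff}, the identity $(M,\tau)\to(M,\tau_{\rH})$ is a continuous bijection from a compact space onto a Hausdorff space, hence a homeomorphism. Finally, being compact, $M$ is closed in the Hausdorff space $(\cM(\ran(C),\ran(C)^\perp),\tau)$. So (ii) forces $a\in M$, and the equivalence follows from the equality of the topologies.
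\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proto}]
Take $\ell=1$, $k=d$, $A_j=e_j$ and $C=D_0$, the gradient on $\rH_0^1(\Omega)$. Then (nd) is clear, and (com) is Rellich's theorem. Theorem~\ref{thm:main} gives the equality of the topologies, and closedness was shown at the end of its proof.
\end{proof}

\section{Consequences and a Fourth-Order Problem}\label{sec:cons}

Theorem~\ref{thm:main} contains the compactness theorem of Murat and Tartar \cite[Theorem 6.5]{Ta09} and its extension \cite[Theorem 3.4]{BPW26}. It also shows that $a\mapsto a^*$ is continuous in $\tau_{\rH}$, because $\widehat{a^*}=(P-Q)\,\widehat a^{\,*}(P-Q)$.

For Corollary~\ref{cor:curl} we follow the deduction in \cite{BPW26}. It uses two facts from \cite[Lemma 5.4 and Theorem 5.8]{Wa25}, both of which can be read off from Section~\ref{sec:schur}.

\begin{lemma}\label{lem:change}
In the setting of Section~\ref{sec:schur}, let $a_n\to a$ in $\cM(\alpha,\beta;\Hs)$ with respect to $\tau(\Hs_0,\Hs_1)$. Then:
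\begin{enumerate}
 \item[(a)] $a_n^{-1}\to a^{-1}$ in $\tau(\Hs_1,\Hs_0)$;
 \item[(b)] $a_n\to a$ in $\tau(\ran(P'),\ker(P'))$ for every orthogonal projection $P'$ such that $P-P'$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:swap}, the transform of $a^{-1}$ with respect to $(\Hs_1,\Hs_0)$ is $\widehat a$, and likewise for $a_n$.

(b) Put $Q'\coloneqq1-P'$, and let $T_n$ and $T$ be the transforms of $a_n$ and $a$ with respect to $P'$. Given $z\in\Hs$, by \eqref{eq:swap} there are $p$ and $q=ap$ with $z=P'q+Q'p$ and $Tz=P'p+Q'q$. With $r_n\wto0$ as in \eqref{eq:corrector}, that identity becomes
\[
 T_n\bigl(z+(P'Q+Q'P)r_n\bigr)=Tz+(P'P+Q'Q)r_n.
\]
Since $P'Q+Q'P=(P-P')(P-Q)$ is compact and the $T_n$ are uniformly bounded, $T_nz\wto Tz$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curl}]
The operator $\curl$, on its maximal domain, has $A_j\xi=e_j\times\xi$ and so satisfies (nd). On a bounded weak Lipschitz domain, the Picard--Weber--Weck selection theorem \cite{Pi84} shows that $\curl$ satisfies (com) and that $\ran(\curl)$ has finite codimension in $g_0(\Omega)^\perp$. By Lemma~\ref{lem:change}, used in both directions,
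\[
 a_n\to a\text{ in }\tau(g_0(\Omega),g_0(\Omega)^\perp)\iff a_n^{-1}\to a^{-1}\text{ in }\tau(\ran(\curl),\ran(\curl)^\perp).
\]
Apply Theorem~\ref{thm:proto} on the left and Theorem~\ref{thm:main}, for $M(1/\beta,1/\alpha;\curl)$, on the right.
\end{proof}

The operator $C$ entered the proof of Theorem~\ref{thm:main} only through the isomorphism $C\colon V\to\ran(C)$ and Lemmas~\ref{lem:cutoff} and~\ref{lem:hausdorff}. Its order is therefore immaterial. As an example, consider the Hessian $\He$ on $V=\rH_0^2(\Omega)$. We identify the symmetric $d\times d$ matrices unitarily with $\CC^k$, where $k=d(d+1)/2$.

\begin{theorem}\label{thm:hessian}
For every open and bounded $\Omega\subseteq\R^d$, the conclusions of Theorem~\ref{thm:main} hold with $\He$ in place of $C$.
\end{theorem}

\begin{proof}
By Poincar\'e's inequality, $\He$ is an isomorphism from $V$ onto its closed range. For $\phi\in\Cc(\Omega)$, the expression $Bv\coloneqq\He(\phi v)-\phi\He v$ involves only $v$ and $\grad v$. So $B\colon V\to\Hs$ is compact by Rellich's theorem, and Lemma~\ref{lem:cutoff} follows as before. In Lemma~\ref{lem:hausdorff}, only the last step changes. Given a symmetric matrix $\xi$ and a closed ball in $\Omega$, choose $v\in\Cc(\Omega)$ equal to $\frac12x^\top\xi x$ on the ball. Then $\He v=\xi$ there, so a multiplication operator vanishing on $\ran(\He)$ is zero.
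\end{proof}

Compactness results for higher-order problems go back to \cite{ZKON79}. In \cite[Section 5]{BPW26}, the compactness part of Theorem~\ref{thm:hessian} is derived from a Hilbert complex, for strong Lipschitz domains in $\R^3$.

\section{Conclusion}

After the principal pivot transform, the Schur topology is the weak operator topology, and the admissible coefficients form a closed bounded set. Commutation with test functions survives limits in this topology, so the local coefficients form a compact subset. On that subset the coarser Hausdorff topology of $\rH$-convergence must be the same topology. This proves the main theorem of \cite{BPW26} under its original hypotheses and shows what each of them is for: (com) makes limits local, and (nd) makes $\rH$-limits unique.

\end{document}
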